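\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ran}{ran}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Commuting isometries of arbitrary multiplicity\\ on an algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

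\begin{document}
\maketitle

\begin{abstract}
By a theorem of Timko \cite{T1}, a cyclic $n$-tuple of commuting shifts whose annihilator defines a curve is determined by that curve up to near unitary equivalence. We remove cyclicity, and assume neither finite multiplicity nor separability in its place. Two completely non-unitary tuples with the same curve have the same rank on every component if and only if each is unitarily equivalent to the restriction of the other to an invariant subspace containing the range of $b(V_1\cdots V_n)$, for a finite Blaschke product $b$. The degree of $b$ is bounded by a polynomial in the degree $d$ of the curve, independently of the ranks. For infinite ranks we obtain the bound $20d^2$, whose order is optimal. We also determine exactly the curves and ranks for which the subspaces can always be taken to have finite codimension.
\end{abstract}

\section{Introduction}

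Timko \cite[Thm.~7.2]{T1} shows that two cyclic $n$-tuples of commuting shifts are nearly unitarily equivalent if they have the same annihilator and this ideal defines a curve. The case of pairs is due to Agler, Knese, and McCarthy \cite{AKM}. We prove a classification that contains this theorem and places no restriction on multiplicity.

Our Hilbert spaces need not be separable. Let $\VV=(V_1,\dots,V_n)$ be commuting isometries on $H$, let $\Ann(\VV)$ be the ideal of polynomials $p$ with $p(\VV)=0$, and put
\[ u(z)=z_1z_2\cdots z_n. \]
The tuple is \textit{completely non-unitary} when $u(\VV)$ is a shift. This holds, for instance, if some $V_i$ is a shift. Suppose that $\VV$ is completely non-unitary and that the zero set $\cV=Z(\Ann(\VV))$ has dimension 1. By the \textit{degree} $d$ of $\cV$ we mean the number of points in a generic fibre of $u|\cV$. It lies between the usual degree and $n$ times the usual degree. On each irreducible component of $\cV$, the minimal unitary extension of $\VV$ has uniform spectral multiplicity (Proposition \ref{Rank}). We call this cardinal the \textit{rank} of $\VV$ on that component. All the ranks of a cyclic tuple are 1.

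Let $\WW$ be a second tuple, acting on $K$. An \textit{intertwiner} is a bounded operator $T:H\to K$ with $TV_i=W_iT$ for all $i$. We write $\VV\lesssim\WW$ if some isometric intertwiner has range of finite codimension. The tuples are \textit{nearly unitarily equivalent} if $\VV\lesssim\WW\lesssim\VV$. In infinite rank this relation is too fine for the ranks to determine it.

\begin{example}
Let $S$ be the shift on $H^2(\DD)\otimes\ell^2$, let $\VV=(S^2,S^3)$, and let $\WW$ be the restriction of $\VV$ to $K=\{f:f'(0)=0\}$. These pairs have the same curve and the same rank. The range of an intertwiner from $\VV$ to $\WW$ is an $S$-invariant subspace of $K$, so all its elements vanish at $0$. Hence $\VV\not\lesssim\WW$.
\end{example}

Given a finite Blaschke product $b$, we write $\VV\sim_b\WW$ if there is an isometric intertwiner $T:H\to K$ such that
\[ b(u(\WW))K\subseteq TH. \]
This relation is symmetric. When the ranks are finite, it holds for some $b$ exactly when the tuples are nearly unitarily equivalent. Our main result is the following.

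\begin{quotation}
\noindent\textbf{Theorem \ref{Main}.} There is an absolute constant $C$ with the following property. Let $\VV$ and $\WW$ be completely non-unitary $n$-tuples of commuting isometries with the same annihilator, whose zero set has dimension 1 and degree $d$. Then (1)--(4) are equivalent.
\begin{enumerate}
\item[(1)] $\VV$ and $\WW$ have the same rank on each component.
\item[(2)] Their minimal unitary extensions are unitarily equivalent.
\item[(3)] There are injective intertwiners in both directions.
\item[(4)] $\VV\sim_b\WW$ for a Blaschke product $b$ of degree at most $d^C$.
\end{enumerate}
If the ranks are finite, these conditions hold if and only if $\VV$ and $\WW$ are nearly unitarily equivalent.
\end{quotation}

The bound in (4) involves neither the ranks nor the conformal structure of the curve. In infinite rank we find its true order.

\begin{quotation}
\noindent\textbf{Theorem \ref{Infinite}.} Suppose that the conditions of Theorem \ref{Main} hold and all the ranks are infinite. Then $\VV\sim_b\WW$ for some $b$ of degree at most $20d^2$. There is also a single $b$ of degree at most $d^C$, depending only on the curve, that works for all such $\VV$ and $\WW$.
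\end{quotation}

Example \ref{Sharp} shows that degree $d(d-2)/8$ can be necessary, in any rank. Example \ref{NotFixed} shows that in finite rank $b$ cannot in general be chosen independently of the tuples. For finite ranks we do not know whether $d^C$ can be replaced by a multiple of $d^2$. Our last result gives the exact range of validity of the original conclusion of \cite[Thm.~7.2]{T1}.

\begin{quotation}
\noindent\textbf{Theorem \ref{Near}.} Assign a non-zero cardinal to each component of $\cV$, and let $\cV_\infty$ be the union of the components whose cardinal is infinite. The completely non-unitary tuples with curve $\cV$ and these ranks are all nearly unitarily equivalent if and only if every component of $\cV_\infty$ is rational and $\cV_\infty$ has no singular point with $|u|<1$.
\end{quotation}

The closest earlier work concerns finite multiplicity. Wijesooriya \cite{Wij} introduced the rank for pairs, and Timko \cite[Thm.~4.14]{T2} classified tuples of shifts of finite multiplicity up to \textit{virtual similarity}, in which the isometries in the definition of $\lesssim$ are replaced by operators that are bounded below. The question whether isometries can be used is posed in \cite{T2} and goes back to \cite{AKM}; the last sentence of Theorem \ref{Main} answers it. The bundle shifts of Abrahamse and Douglas \cite{AD}, adapted to this setting in \cite[\S3]{T2}, are determined up to similarity by their rank, finite or not. That theory does not provide isometric intertwiners as in (4).

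Several ideas in the proof are borrowed. We study a tuple through the Wold decomposition of one inner function, as in \cite{AB,BCL}; the algebraic counterpart is the theory of positive Ulrich sheaves \cite{KS,HK}. We produce orthonormal families by first making finitely many Hermitian forms diagonal and then applying convex geometry, as Knill, Laflamme, and Viola \cite{KLV} do. Lemma \ref{Bezout} is a quantitative form of the ``basic lemma'' on positive B\'ezout identities \cite[Ch.~9]{Mar}, and it also uses H\"ormander's $\bar\partial$ method \cite{Hor}. Section \ref{Sec:Class} uses the Eilenberg swindle, as in \cite{Bass}, together with a truncated version of it for finite rank.

\section{Preliminary Material}\label{Sec:Prelim}

We often denote a tuple by its space $H$, and we write $\wt H$ for the space of its minimal unitary extension. An intertwiner $T:H\to K$ extends uniquely to an intertwiner $\wt T:\wt H\to\wt K$, which is isometric if $T$ is. All Blaschke products are finite. We use the same letter $b$ for a Blaschke product, for the function $b\circ u$, and for the operator $b(u(\VV))$.

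If $T$ implements $H\sim_bK$, then $T'=T^*b$ is an isometric intertwiner with $TT'=b$ and $T'T=b$. Thus $K\sim_bH$, and $\wt T$ is unitary. The following rules are immediate. If $H\sim_bK\sim_{b'}L$, then $H\sim_{bb'}L$. If $H_i\sim_bK_i$ for all $i$, with the same $b$, then $\bigoplus H_i\sim_b\bigoplus K_i$. We also recall that an invariant subspace of finite codimension for a shift contains the range of some Blaschke product of that shift.

Fix a curve $\cV$ as in the introduction, with components $\cV_1,\dots,\cV_m$.

\begin{proposition}[{\cite[\S3 and Thm.~4.4]{T1}}]\label{Curve}
The ideal $\Ann(\VV)$ is radical. After a permutation of coordinates, each $\cV_j$ is the product of a curve in $\DD^s\cup\TT^s\cup(\CC\setminus\cc\DD)^s$ with a point of $\TT^{n-s}$. Each $\cV_j$ is invariant under $z\mapsto(1/\cc z_1,\dots,1/\cc z_n)$ wherever this map is defined.
\end{proposition}

Let $X_j$ be the compact Riemann surface of $\cV_j$, and let $X$ be the disjoint union of the $X_j$. The coordinates $z_i$ are meromorphic on $X$, and $u$ has positive degree $d_j$ on $X_j$, with $\sum d_j=d$. The reflection induces an antiholomorphic involution $\sigma$ of each $X_j$. We put
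\[ f^*=\cc{f\circ\sigma},\qquad R=\{x\in X:|u(x)|<1\},\qquad\Gamma=\{x\in X:|u(x)|=1\}. \]
By Proposition \ref{Curve}, $\Gamma$ is the fixed set of $\sigma$. Hence $\Gamma$ is a disjoint union of analytic circles on which $u$ is unramified, and $X_j$ is the double of the connected bordered surface $R\cap X_j$. Moreover, $|z_i|\le\max(1,|u|)$ on $X$.

Let $A$ be the algebra of meromorphic functions on $X$ without poles in $\cc R$. Let $A_0\subseteq A$ consist of those whose poles are among the poles of $u$. Then $A_0$ is the normalization of the coordinate ring $\CC[\cV]$. Every element of $A$ has the form $f/p(u)$, with $f\in A_0$ and $p$ a polynomial without zeros in $\cc\DD$.

Choose a linear form $y$ in the $z_i$ that takes $d$ distinct values on some fibre of $u$, and set
\[ F(\zeta,t)=\prod_{u(x)=\zeta}(t-y(x)). \]
As $y=O(1+|u|)$, this is a polynomial of total degree $d$. Its discriminant $D(\zeta)$ is non-zero and has degree at most $d(d-1)$. Write $F_t=\partial F/\partial t$. Up to sign, $D$ is the product of $F_t(u,y)$ over a fibre, and Lagrange interpolation on the fibres gives $F_t(u,y)A_0\subseteq\CC[u,y]$. Therefore
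\begin{equation}\label{Disc}
D(u)/F_t(u,y)\in A_0,\qquad D(u)A_0\subseteq\CC[u,y].
\end{equation}
Since $X_j$ is birational to a plane curve of degree $d_j$, its genus is at most $d_j^2/2$.

Define a measure $\mu$ on $\Gamma$ by $\int f\,d\mu=\int_\TT\sum_{u(x)=\zeta}f(x)\,|d\zeta|/2\pi$. Let $O$ be the closure of $A$ in $L^2(\mu)$, that is, the Hardy space of $R$. The reflection principle for Hardy functions shows that, for a Blaschke product $\beta$,
\begin{equation}\label{Reflect}
f\in O\ \text{ and }\ \beta\cc f\in O\quad\Longrightarrow\quad f\in A\ \text{ and }\ \beta f^*\in A.
\end{equation}
In particular, real functions in $O$ are constant on each $X_j$.

We quote two more results. The first is the case of circles in \v Cerne's solution of the Riemann--Hilbert problem.

\begin{proposition}[{\cite[Thm.~1.1]{Cerne}}]\label{RH}
Suppose $X$ is connected and has genus $\gamma$. Every smooth positive function on $\Gamma$ is the modulus of a function that is continuous on $\cc R$, holomorphic on $R$, and has at most $\gamma$ zeros, counted with multiplicity.
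\end{proposition}

The second is the colorful Carath\'eodory theorem for cones.

\begin{proposition}[\cite{Bar}]\label{Color}
Let $Y_1,\dots,Y_q\subseteq\RR^q$. If $w$ lies in the convex cone generated by $Y_\alpha$ for every $\alpha$, then $w=\sum_\alpha t_\alpha y_\alpha$ for some $y_\alpha\in Y_\alpha$ and $t_\alpha\ge0$.
\end{proposition}

\section{Basic Properties of the Rank}\label{Sec:Rank}

A \textit{$\cV$-tuple} is a completely non-unitary tuple annihilated by all polynomials that vanish on $\cV$. The zero space is allowed. This section applies equally to any union of components of $\cV$.

Let $H$ be a $\cV$-tuple and $\cE=\ker u(\VV)^*$. We identify $H$ with $H^2(\DD)\otimes\cE$ and $\wt H$ with $L^2(\TT)\otimes\cE$, so that $u(\VV)$ is multiplication by the variable $\zeta$. By \cite{BCL}, $V_i$ is multiplication by an operator polynomial $\Phi_i(\zeta)$ of degree at most 1, and the $\Phi_i(\zeta)$ are commuting unitaries for $\zeta\in\TT$. The symbol $\Phi$ of $y(\VV)$ satisfies $F(\zeta,\Phi(\zeta))=0$. Define a meromorphic operator function on $X$ by
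\begin{equation}\label{DefP}
P=\frac{G(u,y,\Phi(u))}{F_t(u,y)},\qquad\text{where}\quad G(\zeta,t,\tau)=\frac{F(\zeta,\tau)-F(\zeta,t)}{\tau-t}.
\end{equation}
If $D(\zeta)\ne0$, the operators $P(x)$ with $u(x)=\zeta$ are the spectral idempotents of $\Phi(\zeta)$ at the points $y(x)$, and their sum is $I$. They are mutually orthogonal projections if also $\zeta\in\TT$. It follows that $P$ has no poles on $\Gamma$. Since nearby idempotents are similar, $\dim\ran P(x)$ has a constant value $\kappa_j$ on $X_j$ away from the poles. Thus $\dim\cE=\sum d_j\kappa_j$.

\begin{proposition}\label{Rank}
The map $Jf=P\cdot(f\circ u)$ is an isometry of $\wt H$ onto $\{g\in L^2(\mu)\otimes\cE:Pg=g\}$, and it carries $\wt V_i$ to multiplication by $z_i$. Consequently $\wt\VV$ is unitarily equivalent to multiplication by $(z_1,\dots,z_n)$ on $\bigoplus_jL^2(\mu|X_j)\otimes\ell^2(\kappa_j)$.
\end{proposition}
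\begin{proof}
The first assertion follows from the orthogonality of the projections on each fibre, with $J^*g(\zeta)=\sum_{u(x)=\zeta}P(x)g(x)$. As $D(u)z_i$ is a polynomial in $u$ and $y$, we have $P\,\Phi_i(u)=z_iP$, which gives the second. Finally, $P$ is norm continuous on $\Gamma$. On short arcs it is therefore conjugate to a constant projection by a continuous unitary function.
\end{proof}

So $\kappa_j$ is the rank on $\cV_j$. The ranks add under direct sums and are preserved by $\sim_b$. They are all non-zero exactly when $Z(\Ann(\VV))=\cV$.

Through $J$, the algebra $L^\infty(\mu)$ acts on $\wt H$. This action is the spectral calculus of $\wt\VV$, because $(z_1,\dots,z_n)$ is injective on $\Gamma$ outside a finite set. Hence $\wt T$ and $\wt T^*$ commute with it for every intertwiner $T$. For $f,g\in\wt H$ we define the pointwise inner product
\[ [f,g](x)=\langle Jf(x),Jg(x)\rangle. \]
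It is characterized by $\int\varphi[f,g]\,d\mu=\langle\varphi f,g\rangle$ for all $\varphi\in L^\infty(\mu)$. For $e,e'\in\cE$, the function $[e,e']=\langle Pe,e'\rangle$ is meromorphic on $X$.

We call a $\cV$-tuple $H$ a \textit{module} if $AH\subseteq H$. The space $O$ is a module with all ranks equal to 1, and $O^\kappa$ denotes the direct sum of $\kappa$ copies of it. The indicator function $\chi_j$ of $X_j$ lies in $A$, so each module is the direct sum of the modules $\chi_jH$ over the components.

\begin{lemma}\label{Normal}
Let $H$ be a $\cV$-tuple and let $\wh H$ be the closed span of $A_0H$ in $\wt H$. Then $\wh H$ is a module, and $b\wh H\subseteq H\subseteq\wh H$ for a Blaschke product $b$ of degree at most $d(d-1)$ that depends only on $\cV$. If $\cV$ has no singular point with $|u|<1$, then $H=\wh H$.
\end{lemma}
\begin{proof}
Let $p\ne0$ be a polynomial with $p(u)A_0\subseteq\CC[\cV]$, so that $p(u)\wh H\subseteq H$. Write $p=bp_1$, where $b$ is a Blaschke product and the polynomial $p_1$ has no zeros in $\DD$. The isometry $u|\wh H$ has no eigenvalues, so $p_1(u)\wh H$ is dense in $\wh H$. Thus $b\wh H\subseteq H$. In particular $\wh H$ is completely non-unitary, and the description of $A$ in Section \ref{Sec:Prelim} shows that it is a module.

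By \eqref{Disc} we may take $p=D$. Since $A_0/\CC[\cV]$ is finite dimensional and supported at the singular points, we may instead take a $p$ whose zeros are values of $u$ at singular points. This gives the last assertion.
\end{proof}

\begin{lemma}\label{Sphere}
If $X$ is a sphere, then every module of rank $\kappa$ is unitarily equivalent to $O^\kappa$.
\end{lemma}
\begin{proof}
Choose a coordinate $t$ on $X$ with $R=\{|t|<1\}$. Each $z_i$ is a possibly constant Blaschke product in $t$, so the isometry of multiplication by $t$ determines the module. This isometry is a shift because $u$ is, and it has multiplicity $\kappa$ by Proposition \ref{Rank}.
\end{proof}

\section{Modules over an Irreducible Curve}

In this section and the next, $X$ is connected and $d\ge2$. For a Blaschke product $\beta$, put
\[ \cU(\beta)=\{f:\beta f\in A,\ \beta f^*\in A\},\qquad\cU_+(\beta)=A\cap\cU(\beta). \]
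Thus $\cU(\beta)$ consists of the functions whose poles are bounded by the sum of the zero divisor and the polar divisor of $\beta\circ u$. Its dimension is at most $2d\deg\beta+1$. We have $\cU(\beta)\cU(\beta')\subseteq\cU(\beta\beta')$, and $cc^*\in\cU(\beta)$ for $c\in\cU_+(\beta)$.

Fix a Blaschke product $b_0$ of degree exactly $d^2$ whose zeros include those of $D$ in $\DD$, with multiplicity. By \eqref{Disc}, the function $b_0P$ has no poles in $\cc R$, whatever the module $H$. Applying this to polynomials in $H=H^2(\DD)\otimes\cE$ and taking limits, we find
\begin{equation}\label{Analytic}
b_0JH\subseteq O\otimes\cE,\qquad b_0[h,e]\in O\quad(h\in H,\ e\in\cE).
\end{equation}
By \eqref{DefP}, the functions $[e,e']$ with $e,e'\in\cE$ all lie in the space
\[ \cN=\cU(b_0)\cap\{p(u,y)/F_t(u,y):\deg p\le d-1\}, \]
which is independent of $H$ and has dimension at most $d^2$. The poles of its elements are bounded by one effective divisor of degree $d(d-1)$, namely the divisor of $F_t(u,y)$ plus $d-1$ times the polar divisor of $u$.

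\begin{lemma}\label{Split}
Let $T:K\to H$ be an isometric intertwiner of modules such that $\beta\wt T^*H\subseteq K$. Then $H\sim_\beta K\oplus H'$ for some module $H'$.
\end{lemma}
\begin{proof}
The space $H'=H\cap\ker\wt T^*$ is a module orthogonal to $TK$. For $h\in H$, the vector $\beta h-T(\beta\wt T^*h)$ lies in $H'$. Hence $\beta H\subseteq TK\oplus H'\subseteq H$.
\end{proof}

\begin{corollary}\label{Complement}
For each module $H$ of rank $\kappa$ there is a module $H^c$ with $O^{d\kappa}\sim_{b_0}H\oplus H^c$.
\end{corollary}
\begin{proof}
By \eqref{Analytic}, $T=b_0J|H$ is an isometric intertwiner into $O\otimes\cE=O^{d\kappa}$. The operator $b_0\wt T^*=J^*$ sends $a\otimes e$ to $ae\in H$ for $a\in A$ and $e\in\cE$. So Lemma \ref{Split} applies.
\end{proof}

\begin{corollary}\label{Sections}
Let $(s_i)_{i\in I}$ be vectors in a module $H$, each a finite sum of terms $ce$ with $c\in\cU_+(\beta)$ and $e\in\cE$. Suppose that $[s_i,s_j]=\delta_{ij}w$, where either $w=1$, or $w\in\cN$ and $w>0$ on $\Gamma$. Then
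\[ H\sim_{b_0\beta\beta'}O^{|I|}\oplus H' \]
for some module $H'$. Here $\beta'=1$ in the first case and $\deg\beta'\le d^2$ in the second.
\end{corollary}
\begin{proof}
In the first case put $f=1$. In the second, Proposition \ref{RH} gives an $f$ with $|f|^2=1/w$ on $\Gamma$ and at most $d^2/2$ zeros in $R$. It extends by reflection to an element of $A$. Since $w=w^*$, the function $w$ also has at most $d^2/2$ zeros in $R$. Hence $\beta'f^*=\beta'/(fw)\in A$ for some $\beta'$ of degree at most $d^2$.

The formula $T(\varphi_i)=\sum\varphi_ifs_i$ defines an isometric intertwiner $O^{|I|}\to H$. The $i$th component of $\wt T^*h$ is $\cc f\,[h,s_i]$, a finite sum of terms $\cc f\,\cc c\,[h,e]$. By \eqref{Analytic} we get $b_0\beta\beta'\wt T^*H\subseteq O^{|I|}$, and we apply Lemma \ref{Split}.
\end{proof}

We also need a factorization of Fej\'er--Riesz type.

\begin{lemma}\label{FR}
If $p\in\cU(\beta)$ and $p>0$ on $\Gamma$, then $p=\sum_{i=1}^dc_ic_i^*$ with $c_i\in\cU_+(\beta b_0)$.
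\end{lemma}
\begin{proof}
With the norm of $L^2(p\,d\mu)$, the space $O$ is a module of rank 1 in which $[f,g]=pf\cc g$. Let $e_1,\dots,e_d$ be an orthonormal basis of its space $\cE$. Then $\sum p|e_i|^2=\operatorname{tr}P=1$. The functions $c_i=\beta pe_i$ lie in $O$ and satisfy $\sum|c_i|^2=p$. By \eqref{Analytic}, $\beta b_0\cc{c_i}=b_0[1,e_i]\in O$. Now use \eqref{Reflect}.
\end{proof}

\section{A Splitting Theorem}

We show here that a fixed proportion of any module of large rank splits off as a multiple of $O$. Put $r=d^2$. A number is called \textit{controlled} if it is bounded by a polynomial in $d$ with absolute coefficients.

Let $H$ be a module of rank $\kappa$. A list $(e_1,\dots,e_r)$ of unit vectors in $\cE$, with repetitions allowed, is \textit{admissible} if the functions $w_j=[e_j,e_j]$ satisfy
\[ \max_j|w_j(x)|\ge\frac1{2r}\quad\text{whenever $x\in X$ is not a pole of $P$.} \]
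Note that $0\le w_j\le1$ on $\Gamma$. Two lists are \textit{orthogonal} if $[e,e']=0$ for every $e$ in the first and $e'$ in the second.

\begin{lemma}\label{Lists}
There are $\nu$ mutually orthogonal admissible lists, where $r^2\nu\ge\kappa$.
\end{lemma}
\begin{proof}
Take a maximal family of such lists, say of cardinality $\nu$. Let $\mathcal F$ be the space of all $e\in\cE$ such that $[e,e']=0$ for every $e'$ occurring in the family. Since $\dim\cN\le r$, this closed subspace has codimension at most $r^2\nu$.

Suppose that $r^2\nu<\kappa$. If $x$ is not a pole of $P$, then $\mathcal F\cap\ran P(x)$ contains a unit vector $e$. As $P(x)$ is idempotent, $[e,e](x)=1$. Now the set $Y=\{[e,e]:e\in\mathcal F,\ \|e\|=1\}$ is bounded, and its real span has dimension at most $r$. Among the bases of this span drawn from $Y$, choose one whose determinant has modulus at least half the supremum. By Cramer's rule, all elements of $Y$ have coordinates of modulus at most 2 in this basis. So at each $x$ as above, some basis element has modulus at least $1/(2r)$. Thus $\mathcal F$ contains an admissible list, contrary to maximality.
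\end{proof}

\begin{lemma}\label{Bezout}
There are a controlled integer $N$, depending only on $d$, and a constant $M_0$, depending only on the data $X,u,y,b_0$, such that the following hold for every admissible list in every module.
\begin{enumerate}
\item[\rm(1)] $\sum p_jw_j=1$ for some $p_j\in\cU(b_0^N)$ that are strictly positive on $\Gamma$.
\item[\rm(2)] $\sum a_jw_j=1$ for some $a_j\in\cU(b_0^3)$ that are real and bounded by $M_0$ on $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first reduce to two functions. Put $\mathbf w=(w_1,\dots,w_r)$ and $\varepsilon=1/(100r^2)$. The image of $X$ in $\mathbb P^{r-1}$ under $\mathbf w$ is a point or a curve of degree at most $r$. In the Fubini--Study metric, such a curve has area at most $\pi r$. By Lelong's inequality, its area inside a ball of radius $\rho$ centered on it is at least $\pi\sin^2\rho$. A maximal $\varepsilon$-separated subset therefore has at most $10r\varepsilon^{-2}$ points. Represent them by unit vectors $\xi_i\in\CC^r$. Then every $\mathbf w(x)/\|\mathbf w(x)\|$ is within $\varepsilon$ of a unimodular multiple of some $\xi_i$.

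Let $\lambda,\lambda'$ be independent standard complex Gaussian linear forms on $\CC^r$. With probability at least $1/2$, both have norm at most $2\sqrt r$. The probability that both have modulus at most $4\varepsilon\sqrt r$ at one and the same $\xi_i$ is at most
\[ 10r\varepsilon^{-2}(4\varepsilon\sqrt r)^4<1/2. \]
Choose forms for which the first event occurs and the second does not, and divide them by $2\sqrt r$. We obtain forms $\lambda,\lambda'$ of norm at most 1 such that $f=\lambda(\mathbf w)$ and $g=\lambda'(\mathbf w)$ satisfy
\begin{equation}\label{Corona}
\max(|f|,|g|)\ge\varepsilon\|\mathbf w\|\ge\eta,\qquad\text{where }\eta=1/(200r^3).
\end{equation}

(1) The closure of the image of $(f,g)$ in $\CC^2$ is a point or an algebraic curve of degree at most $r$. By \eqref{Corona} it misses the open bidisc of radius $\eta$ about $0$. Hence there is a polynomial $Q$ of degree at most $r$, without zeros in that bidisc, such that $Q(0)=1$ and $Q(f,g)=0$. Factoring $Q$ on lines through $0$ gives $|Q(\xi)|\le(1+\|\xi\|_\infty/\eta)^r$. So $Q_1(t)=Q(\lambda(t),\lambda'(t))$ is bounded by $M=(1+2r/\eta)^r$ on the polydisc of radius 2 in $\CC^r$. We have
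\[ 1-Q_1(t)=\sum_jt_jB_j(t),\qquad B_j(t)=-\int_0^1\partial_jQ_1(st)\,ds, \]
and $|B_j|\le M$ on the unit polydisc by Cauchy's estimate. Replace the coefficients of $B_j$ by their real parts. Since $\mathbf w(\Gamma)\subseteq[0,1]^r$, we still have $\sum B_j(\mathbf w)w_j=1$, and $|B_j(\mathbf w)|\le M$ on $\Gamma$.

Let $v=1-r^{-1}\sum w_j$, so that $0\le v\le1-1/(2r^2)$ on $\Gamma$. Let $\ell$ be the least integer exceeding $2r^2\log(rM)$. It is controlled, and $Mv^\ell<1/r$ on $\Gamma$. The functions
\[ p_j=r^{-1}(1+v+\dots+v^{\ell-1})+v^\ell B_j(\mathbf w) \]
are therefore strictly positive on $\Gamma$, and $\sum p_jw_j=(1-v^\ell)+v^\ell=1$. They are polynomials in $\mathbf w$ of degree at most $N=\ell+r$, so they lie in $\cU(b_0^N)$.

(2) Let $E$ be the sum of the zero and polar divisors of $b_0\circ u$. Then $\cU(b_0^k)$ is the space of holomorphic sections of the line bundle $\mathcal O(kE)$. Fix smooth metrics on $X$ and on $\mathcal O(E)$. Off the support of $E$, put
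\[ \varphi=\frac{\cc f}{|f|^2+|g|^2},\quad\psi=\frac{\cc g}{|f|^2+|g|^2},\quad
\omega=\varphi\,\bar\partial\psi-\psi\,\bar\partial\varphi=\frac{\cc f\,d\cc g-\cc g\,d\cc f}{(|f|^2+|g|^2)^2}. \]
The functions $f,g$ lie in a fixed bounded subset of $\cU(b_0)$, and the poles of $df,dg$ are bounded by $2E$. By \eqref{Corona}, $|\omega|\le\eta^{-3}(|df|+|dg|)$. So $\omega$ is bounded as a form with values in $\mathcal O(2E)$, uniformly over all admissible lists.

The degree $4d^3$ of $2E$ exceeds twice the genus, so $H^1(X,\mathcal O(2E))=0$. Hence $\bar\partial h=\omega$ for a section $h$ of $\mathcal O(2E)$ with uniformly bounded $L^2$ norm. Put $a=\varphi+gh$ and $a'=\psi-fh$. The identity $f\varphi+g\psi=1$ shows that $af+a'g=1$ and that $a,a'$ are holomorphic off the support of $E$. They have uniformly bounded $L^2$ norms as sections of $\mathcal O(3E)$. Their singularities as sections are therefore removable, and they lie in a fixed bounded subset of $\cU(b_0^3)$. Expanding $f$ and $g$ gives $\sum a_jw_j=1$ with uniformly bounded $a_j\in\cU(b_0^3)$. Finally, replace $a_j$ by $(a_j+a_j^*)/2$.
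\end{proof}

\begin{lemma}\label{Rainbow}
Let $q_0\ge\dim\cU(\beta b_0^2)$, and let $q_0$ mutually orthogonal lists be given. Suppose that one function $w$ can be written, for each of the lists, as $\sum p_j[e_j,e_j]$ with $p_j\in\cU(\beta)$ strictly positive on $\Gamma$. Then $w=[s,s]$ for some $s=\sum_{\alpha=1}^{q_0}c_\alpha e^\alpha$, where $c_\alpha\in\cU_+(\beta b_0)$ and $e^\alpha$ belongs to the $\alpha$th list.
\end{lemma}
\begin{proof}
Let $Y_\alpha$ consist of the functions $cc^*[e,e]$ with $c\in\cU_+(\beta b_0)$ and $e$ in the $\alpha$th list. These sets lie in the real space $\{f\in\cU(\beta b_0^2):f=f^*\}$, which has dimension at most $q_0$. By Lemma \ref{FR}, $w$ lies in the convex cone generated by each $Y_\alpha$. Proposition \ref{Color} gives $w=\sum c_\alpha c_\alpha^*[e^\alpha,e^\alpha]$, and this equals $[s,s]$ by orthogonality.
\end{proof}

\begin{theorem}\label{Extract}
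Put $b_1=b_0^{N+2}$. There is a controlled integer $q$, depending only on $d$, such that the following hold for every module $H$ of rank $\kappa$, with suitable modules $H'$ and $H''$.
\begin{enumerate}
\item[\rm(1)] If $\kappa\ge q$, then $H\sim_{b_1}O^\nu\oplus H'$ with $q\nu\ge\kappa$. In particular, $\nu=\kappa$ if $\kappa$ is infinite.
\item[\rm(2)] If $\kappa$ is infinite, then $H\sim_bO^\kappa\oplus H''$ for some $b$ of degree at most $7d^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $q_0=2d^3(N+2)+1$ and $q=2r^2q_0$. From the lists of Lemma \ref{Lists} we can form $\nu$ disjoint groups of $q_0$ lists each, with $q\nu\ge\kappa$. By Lemma \ref{Bezout}(1), Lemma \ref{Rainbow} applies to each group with $w=1$ and $\beta=b_0^N$. It yields vectors $s_i$ with coefficients in $\cU_+(b_0^{N+1})$ and $[s_i,s_j]=\delta_{ij}$. Apply Corollary \ref{Sections}.

(2) Take $\kappa$ mutually orthogonal admissible lists, and let $w_1^i,\dots,w_r^i$ be the functions of the $i$th list. The sums $W^i=\sum_jw_j^i$ form a bounded subset of the finite dimensional space $\cN$. Cover this set by finitely many sets of diameter less than $1/M_0$ in the supremum norm on $\Gamma$. One of them contains $W^i$ for $\kappa$ indices $i$. Keep only these indices, and let $w$ be one of the corresponding $W^i$. Then $w\in\cN$, and $w\ge1/(2r)$ on $\Gamma$.

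With $a_j^i$ as in Lemma \ref{Bezout}(2), we have for each remaining $i$
\[ w=\sum_j\bigl(1+(w-W^i)a_j^i\bigr)w_j^i. \]
The coefficients lie in $\cU(b_0^4)$ and are strictly positive on $\Gamma$. Grouping the lists and applying Lemma \ref{Rainbow}, we obtain $\kappa$ vectors $s_i$ with coefficients in $\cU_+(b_0^5)$ and $[s_i,s_j]=\delta_{ij}w$. Corollary \ref{Sections} gives the assertion with $b=b_0^6\beta'$.
\end{proof}

\section{Arbitrary Multiplicity}\label{Sec:Class}

It remains to absorb the remainder in Theorem \ref{Extract}. In the next two lemmas, $X$ is still connected and $d\ge2$.

\begin{lemma}\label{Swindle}
If $\kappa$ is infinite and $H'$ is a module of rank $\kappa'\le\kappa$, then $O^\kappa\oplus H'\sim_{b_0^2}O^\kappa$.
\end{lemma}
\begin{proof}
Let $K=O^\kappa\oplus(H'\oplus H'^c)^{\aleph_0}$. Since $\kappa+\aleph_0d\kappa'=\kappa$, Corollary \ref{Complement} gives $O^\kappa\sim_{b_0}K$. Also $K\oplus H'$ is unitarily equivalent to $K$. Thus $O^\kappa\oplus H'\sim_{b_0}K\oplus H'\cong K\sim_{b_0}O^\kappa$.
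\end{proof}

In finite rank $k$, repeated use of Theorem \ref{Extract} would give a degree that grows like $\log k$. We avoid this by carrying out all but a controlled number of the steps at once.

\begin{lemma}\label{Finite}
If $H$ is a module of finite rank $k$, then $H\sim_bO^k$ for some $b$ of controlled degree.
\end{lemma}
\begin{proof}
Start with $H_0=H$. Theorem \ref{Extract}(1) gives modules $H_0,\dots,H_L$ of ranks $k_0,\dots,k_L$ such that $k_L<q$ and
\begin{equation}\label{Chain}
H_j\sim_{b_1}O^{k_j-k_{j+1}}\oplus H_{j+1},\qquad k_{j+1}\le(1-1/q)k_j\qquad(j<L).
\end{equation}
Let $t=\lceil q\log(2dq)\rceil$, which is controlled. We claim that
\begin{equation}\label{Claim}
H\sim_{b_0^2b_1^{t+1}}O^{k-k_L}\oplus H_L.
\end{equation}
If $L\le t$, this follows by composing the relations \eqref{Chain}. Otherwise, the first $t$ of them give $H\sim_{b_1^t}O^{k-k_t}\oplus H_t$, with $k_t\le k/(2dq)$. The module $K=\bigoplus_{t<j<L}H_j$ has rank at most $qk_t\le k/(2d)$. Since $k-k_t\ge k/2$, Corollary \ref{Complement} provides a module $K'$ with
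\[ O^{k-k_t}\sim_{b_0}K'\oplus K. \]
The direct sum of the relations \eqref{Chain} for $t\le j<L$ reads
\[ K\oplus H_t\sim_{b_1}K\oplus O^{k_t-k_L}\oplus H_L. \]
Consequently
\begin{align*}
O^{k-k_t}\oplus H_t&\sim_{b_0}K'\oplus K\oplus H_t\\
&\sim_{b_1}K'\oplus K\oplus O^{k_t-k_L}\oplus H_L\ \sim_{b_0}\ O^{k-k_L}\oplus H_L,
\end{align*}
which proves \eqref{Claim}.

Now consider any module of finite rank $l\ge1$. The union of the spaces $\ker P(x)$, $x\in\Gamma$, is a smooth image of a manifold of real dimension $2(d-1)l+1<2dl$. It is therefore not all of $\cE$, and some $e\in\cE$ has $[e,e]>0$ on $\Gamma$. Corollary \ref{Sections}, applied to this one vector, splits off a copy of $O$ by means of a Blaschke product of degree at most $2d^2$. Doing this $k_L<q$ times gives $H_L\sim_\beta O^{k_L}$ with $\deg\beta\le2qd^2$. Together with \eqref{Claim}, this proves the lemma.
\end{proof}

We return to an arbitrary curve $\cV$, and write $O_j=\chi_jO$.

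\begin{theorem}\label{Main}
There is an absolute constant $C$ with the following property. Let $\VV$ and $\WW$ be completely non-unitary $n$-tuples of commuting isometries with the same annihilator, whose zero set has dimension $1$ and degree $d$. Then {\rm(1)--(4)} are equivalent.
\begin{enumerate}
\item[\rm(1)] $\VV$ and $\WW$ have the same rank on each component.
\item[\rm(2)] Their minimal unitary extensions are unitarily equivalent.
\item[\rm(3)] There are injective intertwiners in both directions.
\item[\rm(4)] $\VV\sim_b\WW$ for a Blaschke product $b$ of degree at most $d^C$.
\end{enumerate}
If the ranks are finite, these conditions hold if and only if $\VV$ and $\WW$ are nearly unitarily equivalent.
\end{theorem}
\begin{proof}
Let the tuples act on $H$ and $K$. Proposition \ref{Rank} gives (1)$\Leftrightarrow$(2), and (4)$\Rightarrow$(3) is clear.

Assume (1). By Lemma \ref{Normal}, $H\sim_\beta\bigoplus_j\chi_j\wh H$ with $\deg\beta\le d(d-1)$. For each $j$ we have $\chi_j\wh H\sim_{\beta_j}O_j^{\kappa_j}$, with $\deg\beta_j$ bounded by a universal polynomial in $d_j$. If $d_j=1$, this holds with $\beta_j=1$ by Lemma \ref{Sphere}. Otherwise it follows from Lemma \ref{Finite} for finite $\kappa_j$, and from Theorem \ref{Extract}(1) and Lemma \ref{Swindle} for infinite $\kappa_j$. Hence
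\begin{equation}\label{Model}
H\sim_{\beta\beta_1\cdots\beta_m}\bigoplus_jO_j^{\kappa_j}.
\end{equation}
The same argument applies to $K$. Composing the two relations gives (4) when $C$ is large enough; for $d=1$ it gives $b=1$.

Assume (3). The space $H_j=H\cap\chi_j\wt H$ lies between $\beta\chi_j\wh H$ and $\chi_j\wh H$, so $u$ acts on it as a shift of multiplicity $d_j\kappa_j$. Every intertwiner maps $H_j$ into the corresponding space $K_j$. An injective intertwiner from a shift of multiplicity $\nu$ to one of multiplicity $\nu'$ can exist only if $\nu\le\nu'$. For infinite $\nu'$ this is seen by comparing Hilbert space dimensions. For finite $\nu'$ it holds because any $\nu'+1$ bounded analytic $\CC^{\nu'}$-valued functions are linearly dependent over $H^\infty(\DD)$. Applying this in both directions gives (1).

If the ranks are finite, then $bK$ has finite codimension $\deg b\cdot\sum d_j\kappa_j$ in $K$, and similarly for $H$. So (4) implies near unitary equivalence, which in turn implies (3).
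\end{proof}

\begin{theorem}\label{Infinite}
Suppose that the conditions of Theorem \ref{Main} hold and all the ranks are infinite. Then $\VV\sim_b\WW$ for some $b$ of degree at most $20d^2$. There is also a single $b$ of degree at most $d^C$, depending only on the curve, that works for all such $\VV$ and $\WW$.
\end{theorem}
\begin{proof}
For infinite ranks, the Blaschke products used in \eqref{Model} depend only on the curve. This proves the second assertion. If we use Theorem \ref{Extract}(2) in place of Theorem \ref{Extract}(1), we get $\deg\beta_j\le9d_j^2$. The product in \eqref{Model} then has degree at most $10d^2$ for each of the two tuples.
\end{proof}

The next two examples show the limits of any improvement.

\begin{example}\label{Sharp}
Let $\omega_1,\dots,\omega_m\in\TT$ be distinct, and let $\cV\subseteq\CC^2$ be the union of the graphs of the disc automorphisms
\[ z\mapsto\omega_j\frac{z-\varepsilon\alpha_j}{1-\varepsilon\cc\alpha_jz}. \]
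Then $d=2m$. Substitute $z=\varepsilon\tau$ and apply the implicit function theorem. For small $\varepsilon>0$, this shows that the $i$th and $j$th graphs meet at a point of $\DD^2$ where $u$ has the value
\[ u_{ij}=\varepsilon^2\,\frac{\omega_i\omega_j(\alpha_i-\alpha_j)(\omega_i\alpha_i-\omega_j\alpha_j)}{(\omega_i-\omega_j)^2}+o(\varepsilon^2). \]
For generic $\alpha\in\CC^m$ and small $\varepsilon$, the numbers $u_{ij}$ with $i<j$ are distinct.

Let $H_0$ be the closure of the polynomials in $O$. For any cardinal $\kappa\ge1$, the spaces $H_0^\kappa$ and $O^\kappa$ carry pairs of shifts with curve $\cV$ and all ranks equal to $\kappa$. Suppose that $O^\kappa\sim_bH_0^\kappa$. The range of the intertwiner is invariant under $A$ and contains $bH_0^\kappa$, so $\chi_ib\in H_0$ for every $i$. A function in $H_0$ takes equal values at points of $R$ that lie over the same point of $\cV$. Hence $b(u_{ij})=0$ for all $i<j$, and
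\[ \deg b\ge\binom m2=\frac{d(d-2)}8. \]
\end{example}

When $X$ is connected and $a\in R$, we write $L_a=\{f\in O:f(a)=0\}$. This is a module of rank 1. It contains $\beta_aO$, where $\beta_a$ is the Blaschke factor vanishing at $u(a)$.

\begin{example}\label{NotFixed}
Let $X$ be connected and of positive genus, and let $k\ge1$ be finite. Suppose that a single $b$ satisfies $O^k\sim_bL_a\oplus O^{k-1}$ for all $a\in R$. Consider those $a$ with $b(u(a))\ne0$. By \eqref{Reflect}, the intertwiner is multiplication by a matrix $\Theta$ over $A$ that is unitary on $\Gamma$. At points of $R$ where $b\circ u\ne0$, its columns generate the same germs as $L_a\oplus O^{k-1}$. So the divisor of $\det\Theta$ is $a-\sigma a+B-\sigma B$, with $B$ supported on the zeros of $b\circ u$.

There are only countably many such $B$. The class of $a-\sigma a$ in the Jacobian thus takes countably many values as $a$ ranges over a connected open set, and so it is constant. Applying $\partial/\partial a$ to the Abel--Jacobi integrals shows that every holomorphic differential on $X$ vanishes, a contradiction.
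\end{example}

The hypothesis on the dimension cannot be omitted either. Let $S$ be the shift on $H^2(\DD)$, and put $\theta_t(z)=\exp(-t\frac{1+z}{1-z})$ for $t>0$. The cyclic pairs of shifts $(S,\theta_t(S))$ all have annihilator $\{0\}$. An operator that commutes with $S$ commutes with each $\theta_t(S)$, so there is no non-zero intertwiner between two distinct pairs of this family.

\section{Near Unitary Equivalence}

\begin{theorem}\label{Near}
Assign a non-zero cardinal $\kappa_j$ to each component of $\cV$, and let $\cV_\infty$ be the union of the components whose cardinal is infinite. The completely non-unitary tuples with curve $\cV$ and these ranks are all nearly unitarily equivalent if and only if every component of $\cV_\infty$ is rational and $\cV_\infty$ has no singular point with $|u|<1$.
\end{theorem}
\begin{proof}
Let $\chi$ be the sum of the $\chi_j$ for which $\kappa_j$ is infinite.

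Suppose first that $\cV_\infty$ has the two stated properties. Let $H$ be a tuple with the given ranks, and take $b$ with $b\wh H\subseteq H$. The space $H\cap\chi\wt H$ and the closure of $\chi H$ are $\cV_\infty$-tuples, so they are modules by Lemma \ref{Normal}. In particular, $\chi H$ is dense in $\chi\wh H$. The module
\[ H^\circ=(H\cap\chi\wt H)\oplus b(1-\chi)\wh H \]
satisfies $b\wh H\subseteq H^\circ\subseteq H$, so it has the given ranks. Multiplication by $1-\chi$ embeds $H/H^\circ$ in the finite dimensional space $(1-\chi)\wh H/b(1-\chi)\wh H$. Hence $\chi H$ is a finite dimensional extension of the closed space $\chi H^\circ$. It is therefore closed and equal to $\chi\wh H$. It follows that $H^\circ$ has finite codimension in $\wh H$.

Any two modules with the given ranks are nearly unitarily equivalent. This follows from Lemma \ref{Sphere} on the components of infinite rank and from Theorem \ref{Main} on the others. For a second tuple $K$ we thus have $H\lesssim\wh H\lesssim K^\circ\lesssim K$, and by symmetry $K\lesssim H$.

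For the converse, put $M=\bigoplus O_j^{\kappa_j}$. Suppose that $\cV_\infty$ has a singular point with $|u|<1$, and let $H_0$ be the closure of the polynomials in $\chi O$. On the normalization of $\cV_\infty$, either two points $x\ne x'$ lie over the singular point, or just one point $x$ does and all the $dz_i$ vanish there. Accordingly, all $f\in H_0$ satisfy $f(x)=f(x')$, or all satisfy $df(x)=0$. So $A\chi\not\subseteq H_0$. The tuple $K=(H_0\otimes\ell^2)\oplus M$ has the given ranks. The range of any intertwiner $M\to K$ is invariant under $A$, and therefore meets the infinite dimensional space $\chi\otimes\ell^2$ only in $0$. Thus $M\not\lesssim K$.

Finally, suppose that all tuples with the given ranks are nearly unitarily equivalent, and let $\kappa=\kappa_j$ be infinite. We show that $X_j$ is a sphere. Intertwiners of modules respect the components, so we may assume that $X=X_j$. Fix $a\in R$ and put $L=L_a$. There is an isometric intertwiner $T:O^\kappa\to L\otimes\ell^2(\kappa)$ whose range has finite codimension. For some Blaschke product $b$, the finite dimensional space $(\ran T)^\perp$ lies in $(L\ominus bL)\otimes\ell^2(\kappa)$. As $L\ominus bL$ is finite dimensional, there is a unit vector $\xi$ with $L\otimes\xi\subseteq\ran T$.

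The restriction of $T^*$ to $L\otimes\xi$ is then an isometric intertwiner into $O^\kappa$ whose adjoint is also an intertwiner. Taking a suitable coordinate, we obtain a non-zero intertwiner $O\to L$ whose adjoint is an intertwiner. These two operators are multiplication by $\theta$ and by $\cc\theta$, for some $\theta\in L^\infty(\mu)$. Thus $\theta O\subseteq L$ and $\cc\theta L\subseteq O$. The real function $|\theta|^2$ belongs to $O$, so it is constant, and we normalize it to be 1. Then $\theta O=L$. Since $\beta_a\cc\theta\in O$, \eqref{Reflect} gives $\theta\in A$. The only zero of $\theta$ in $\cc R$ is a simple zero at $a$, and $\theta\theta^*=1$. So $\theta$ is a meromorphic function of degree 1, and $X$ is a sphere.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AB} Abrahamse, M. B.; Bastian, J. J., \textit{Bundle shifts and Ahlfors functions}, Proc. Amer. Math. Soc. 72 (1978), 95--96.
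\bibitem{AD} Abrahamse, M. B.; Douglas, R. G., \textit{A class of subnormal operators related to multiply-connected domains}, Adv. Math. 19 (1976), 106--148.
\bibitem{AKM} Agler, J.; Knese, G.; McCarthy, J. E., \textit{Algebraic pairs of isometries}, J. Operator Theory 67 (2012), 215--236.
\bibitem{Bar} B\'ar\'any, I., \textit{A generalization of Carath\'eodory's theorem}, Discrete Math. 40 (1982), 141--152.
\bibitem{Bass} Bass, H., \textit{Big projective modules are free}, Illinois J. Math. 7 (1963), 24--31.
\bibitem{BCL} Berger, C. A.; Coburn, L. A.; Lebow, A., \textit{Representation and index theory for $C^*$-algebras generated by commuting isometries}, J. Funct. Anal. 27 (1978), 51--99.
\bibitem{Cerne} \v Cerne, M., \textit{Nonlinear Riemann--Hilbert problem for bordered Riemann surfaces}, Amer. J. Math. 126 (2004), 65--87; arXiv:math/0209320.
\bibitem{HK} Hanselka, C.; Kummer, M., \textit{Positive Ulrich sheaves}, arXiv:2008.00201.
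\bibitem{Hor} H\"ormander, L., \textit{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.
\bibitem{KLV} Knill, E.; Laflamme, R.; Viola, L., \textit{Theory of quantum error correction for general noise}, Phys. Rev. Lett. 84 (2000), 2525--2528.
\bibitem{KS} Kummer, M.; Shamovich, E., \textit{Real fibered morphisms and Ulrich sheaves}, arXiv:1507.06760.
\bibitem{Mar} Marshall, M., \textit{Positive Polynomials and Sums of Squares}, Math. Surveys Monogr. 146, Amer. Math. Soc., Providence, RI, 2008.
\bibitem{T1} Timko, E. J., \textit{On polynomial $n$-tuples of commuting isometries}, arXiv:1604.06364.
\bibitem{T2} Timko, E. J., \textit{A classification of $n$-tuples of commuting shifts of finite multiplicity}, arXiv:1707.08695.
\bibitem{Wij} Wijesooriya, U., \textit{Finite rank isopairs}, arXiv:1610.02602.
\end{thebibliography}
}
\end{document}
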